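# Exact geometrical exponents of contour loops on singular and smoothened *p*-model surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the fractal dimension $d$ of the contour set and the area exponent $\xi$ of contour loops for the two multifractal surfaces built from the random $p$ model. For the singular surface, $d=f(2)$ and $\xi=d-q_0\lambda$. Here $f$ is the singularity spectrum, $q_0=f'(2)$, and $\lambda$ is a percolation exponent that we compute exactly when $p_1p_4=p_2p_3$, as for binomial cascades. For the surface smoothened to order $H^*$, the relation $d=2-H^*$ inferred from simulations holds only above a threshold $H_c$. Below $H_c$ the exponents depend on the weights, and for strong intermittency the contours have finite length. The relation $D_f=(3-H^*)/2$ fails for every $H^*$ on an open set of weights.

## I. Introduction

The isoheight lines of a rough surface carry information that its power spectrum does not. For a self-affine surface with Hurst exponent $H$, the scaling theory of Kondev, Henley and Salinas [1,2] gives $d=\xi=2-H$ and predicts the dimension $D_f=(3-H)/2$ for a single loop.

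Hosseinabadi, Rajabpour, Movahed and Vaez Allaei [3] measured these exponents on surfaces generated by the $p$ model [4]. On the singular surface, $d$ and $\xi$ varied with the weights, and no theory was available. After fractional integration of order $H^*$ [5,6], they found the self-affine values with $H=H^*$, independently of the weights. They also pointed out that $d=2-H^*$ does not reproduce their singular results at $H^*=0$.

Earlier theory concerns sizes of sets rather than loops. Counting the cells above a threshold by the singularity spectrum is classical [5], and our value $d=f(2)$ is of this type. For continuous cascade functions of one variable, Jin [7] proved that points of Hölder exponent $h$ contribute their dimension minus $h$ to level sets taken in almost every direction. The smoothened surfaces of [3] are often unbounded, and we show that this produces a freezing transition analogous to that of polymers on trees [8].

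Counting loops also requires control of connectivity. Thick points of the planar Gaussian free field are totally disconnected [9], while those of log-correlated fields and branching random walks percolate in high dimensions [10]. We need a planar result for a field that is neither Gaussian, stationary nor positively associated. Following Muirhead, Rivera and Vanneuville [11], we use concentration of crossing thresholds in place of positive association. We also adapt gluing by reflection [12] and the multiscale constructions of fractal percolation [13]. To our knowledge, no exact loop exponent was known for either surface.

Section II defines the surfaces. Section III treats their multifractal and percolation properties. Section IV defines the geometrical exponents, Sec. V derives them, and Sec. VI summarizes the results and their limits.

## II. Synthesis of the rough surfaces

Fix weights $p_1\ge p_2\ge p_3\ge p_4>0$, with sum one and not all equal. Starting from the unit square with mass one, every dyadic square passes the fractions $p_i$ of its mass to its four children. The order is uniformly random and independent for different squares.

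We write $|Q|=j$ if $Q$ has side $2^{-j}$, and call $j$ its generation. Put
$$w_i=\log_2(4p_i),\qquad \bar w=\tfrac14\sum_i w_i,\qquad B=\max_i|w_i| .$$
Let $S(Q)$ be the sum of the $w$'s received by $Q$ and its ancestors. Let $S_j(x)$ be its value on the generation-$j$ square containing $x$. The measures $\mu_n=2^{S_n}dx$ converge to a measure $\mu$.

A surface of size $L=2^n$ assigns a height to each *cell*, that is, to each square of generation $n$.

- The **singular surface** has heights $2^{S_n}$. Its mean height is $1$.
- The **smoothened surface** has as heights the values at the cell centers of
$$X_n(x)=\int|x-y|^{H-2}\,\mu_n(dy),\qquad 0<H<1 .$$

From now on $H$ stands for the $H^*$ of [3]. The kernel is that of the Fourier filter $|\mathbf k|^{-H}$. We write $X_\infty$ for the potential of $\mu$, and $t_0$ for its infimum on the unit square. Constants $c,C$ may depend on fixed parameters, but not on the running generations.

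## III. Multifractality and crossing heights

### A. Counting squares

Let $\tau(q)=-\log_2\sum_ip_i^q$ and $f(\alpha)=\inf_q[q\alpha-\tau(q)]$. The function $\varphi(q)=2q-\tau(q)$ is strictly convex with $\varphi(0)=\varphi(1)=2$. Its minimum $f(2)$ is therefore attained at some $q_0\in(0,1)$, and $q_0=f'(2)$.

Every word of $j$ weights occurs exactly once among the descendants of a square $j$ generations down. Hence
$$\sum_{|Q|=j}2^{qS(Q)}=2^{j\varphi(q)} .\tag{1}$$
Take the words in which $p_i$ has frequency $p_i^q/\sum_rp_r^q$, up to rounding. By Stirling's formula there are
$$2^{j[\varphi(q)-q\varphi'(q)]-O(\log j)}=2^{jf(2-\varphi'(q))-O(\log j)}\tag{2}$$
such descendants. On each of them $S$ has increased by $j\varphi'(q)+O(1)$.

### B. Crossing thresholds

In the rest of this section the $w_i$ are arbitrary real numbers, so that $w$ may be replaced by $-w$. Place an independent cascade in every unit square of the plane. The law of $S_k$ is invariant under the symmetries of $\mathbb Z^2$. Moreover,
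$$(S_k-S_j)(2^{-j}\,\cdot)\overset{\rm law}{=}S_{k-j},\qquad |S_j|\le Bj,\qquad |S_k-S_{k-j}|\le Bj .\tag{3}$$
Thus changing scale by $2^j$ shifts heights by $O(j)$.

Let $U$ be the union of the closed generation-$k$ squares with $S_k\ge u$. An *8-curve above $u$* is a curve in $U$. A *4-curve above $u$* is a curve in the interior of $U$. These correspond to connection through corners and through edges. For $\sigma\in\{4,8\}$ and a bounded family $\Gamma$ of curves, the *threshold* $\Theta^\sigma_k(\Gamma)$ is the largest $u$ for which $\Gamma$ contains a $\sigma$-curve above $u$.

A threshold depends on $k$ independent generations, and each can change it by at most $2B$. The bounded differences inequality [14] gives
$$P(|\Theta-E\Theta|\ge u)\le2e^{-u^2/(2B^2k)} .\tag{4}$$
Consequently, for any $m$ families,
$$E\max_{i\le m}|\Theta_i-E\Theta_i|\le C\sqrt{k\log 2m}.\tag{5}$$

An *arm* joins a unit lattice square to the boundary of the $3\times3$ block centered on it. Let $e^\sigma_k=e_k^\sigma(w)$ be the mean threshold of the arms from a given square. A *hard crossing* joins the short sides of a $3\times1$ lattice rectangle inside it. The diameter of a curve means the longer side of its bounding box.

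**Lemma 1.** *The mean threshold of hard $\sigma$-crossings is at least $e_k^\sigma-Ck^{3/4}$.*

*Proof.* Let $m=\lceil2\sqrt k\rceil$ and $s=8^m=2^j$. By (3), magnifying an arm by $s$ gives a curve $\gamma\subset[-s,2s]^2$ of diameter at least $s$, for a copy of $S_{k-j}$. We may assume that $\gamma$ visits each of the $9\cdot4^k$ small squares at most once, so that its length is at most $C4^k$.

Consider the following families, together with their images under lattice symmetries. All parameters are integers not exceeding $3s$.

- Type I: lengthwise crossings of an $(h+1)\times h$ rectangle, with $h\ge1$.
- Type II: curves in $[0,b]\times[-4s,4s]$ from $\{0\}\times[0,1]$ to $\{b\}\times[y,y+1]$, with $b\ge1$ and $y\ge2$.

*Step 1: $\gamma$ has a subcurve of one of these types.* Suppose not. Let $\ell(r)$ be the least length of a subcurve of diameter at least $r$, where $8\le r\le s$. After a rotation, such a subcurve contains a side-to-side crossing $\beta$ of a vertical lattice strip of width $b\ge r-2$.

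Since type II is excluded, the ends of $\beta$ differ in height by less than $2$. If $\beta$ has vertical extent $v$, it lies in a horizontal lattice strip of height $h\le v+2$. Since type I is excluded, $b\le h$, and so $v\ge r-4$.

Cut $\beta$ at a lowest and at a highest point. The middle piece has diameter at least $r-4$. The vertical extents of the two outer pieces sum to at least $v-2\ge r-6$. Therefore
$$\ell(r)\ge\ell(r-4)+\ell(r/2-3).$$
For $r=8^i$ with $i\ge2$, iterating $r/8$ times gives $\ell(8^i)\ge8^{i-1}\ell(8^{i-1})$. Hence $\ell(s)\ge8^{m(m-1)/2}$. This exceeds $C4^k$ for large $k$, a contradiction.

*Step 2: gluing.* There are $s^{O(1)}$ relevant families. By (5), one of them has mean threshold at least $e_k^\sigma-Bj-C\sqrt{kj}$, and so do all its images.

For type I, take horizontal crossings of $[i,i+h+1]\times[0,h]$ for consecutive $i$. A vertical crossing of $[i+1,i+h+1]\times[0,h+1]$ meets both the $i$th and the $(i+1)$st.

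For type II, let $\gamma_i$ belong to the family shifted up by $i$, and let $\gamma_i'$ belong to its mirror image in the line $x=b/2$. Since $y\ge2$, the curve $\gamma_i'$ lies weakly above $\gamma_i$ and $\gamma_{i+1}$ on the left side, and weakly below them on the right side. It therefore meets both.

In either case, $O(s)$ images produce a lengthwise crossing of a $12s\times4s$ rectangle. Apply (5) to these images and rescale by (3). The total loss is $O(j+\sqrt{kj})=O(k^{3/4})$. ∎

Planar duality says that a rectangle has either a lengthwise $\sigma$-crossing above $u$ or a transverse $(12-\sigma)$-crossing strictly below $u$, but not both. Each kind of crossing contains an arm from one of boundedly many squares. Each is also contained in a suitably placed hard crossing. Lemma 1 and (5) thus give
$$|e_k^4(w)+e_k^8(-w)|\le Ck^{3/4}.\tag{6}$$

**Lemma 2.** *With probability at least $1-C\exp(-2^{\sqrt k})$, a given $3\times1$ rectangle has a hard 4-crossing on which $S_k\ge e^4_k-Ck^{3/4}$, and one on which $S_k\le e_k^8+Ck^{3/4}$.*

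*Proof.* By duality and (6), it suffices to bound, for $w$ and for $-w$, the probability of an 8-arm above $e_k^8+Ck^{3/4}$.

Magnify such an arm by $2^j$, where $j=\lceil\sqrt k\rceil$. It visits a self-avoiding sequence of $2^j$ touching unit squares. By (3), each of them emits an arm above $e^8_{k-j}+k^{3/4}$ for a copy of $S_{k-j}$. For a given square this has probability $\pi_k\to0$, by (4).

Each sequence contains at least $2^j/81$ squares whose $5\times5$ blocks do not overlap, and these events are independent. There are at most $C4^j8^{2^j}$ sequences. The probability is therefore at most $C4^j8^{2^j}\pi_k^{2^j/81}$, which is below $\exp(-2^j)$ for large $k$. ∎

An *edge chain* is a sequence of dyadic squares in which consecutive squares are adjacent along an edge and differ by at most one generation.

**Lemma 3.** *With probability at least $1-C4^K\exp(-2^{K^{1/4}})$, the following holds for every edge chain in $[-2,3]^2$ with generations at most $K$. There are two 4-curves following the chain, on which respectively*
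$$S_K\ge\min_Q\big[S(Q)+e^4_{K-|Q|}\big]-CK^{3/4},\qquad S_K\le\max_Q\big[S(Q)+e^8_{K-|Q|}\big]+CK^{3/4}.$$
*Closed chains give closed curves.*

*Proof.* Apply Lemma 2 to $S_K-S_j$ in all $3\times1$ rectangles made of generation-$j$ squares, for every $j\le K-\sqrt K$. For larger $j$ any curve will do, since $|S_K-S_j|\le B\sqrt K$.

Join the centers of the chain by a rectilinear route inside it. Cover the route by overlapping horizontal and vertical rectangles four generations finer than the chain. Their crossings intersect and form the required curves. ∎

### C. The percolation exponent

**Theorem 1.** *The sequences $e_k^4/k$ and $e_k^8/k$ have a common limit $\lambda$. It lies between $(w_1+w_4)/2$ and $(w_2+w_3)/2$. In particular, $\lambda=\bar w$ if $p_1p_4=p_2p_3$.*

*Almost surely, the following holds for every $\varepsilon>0$, all large $l$ and all $j\le l^2$. Every $3\times1$ rectangle of generation-$j$ squares in $[-2,3]^2$ has a hard 4-crossing with $S_{j+l}-S_j\ge(\lambda-\varepsilon)l$, and one with $S_{j+l}-S_j\le(\lambda+\varepsilon)l$.*

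*Proof. Existence of the limits.* Apply Lemma 3 to the generation-$k$ squares along an optimal 4-arm. This gives
$$e^4_{k+l}\ge e^4_k+e^4_l-C(k+l)^{3/4}.$$
A sequence that is superadditive up to an increasing error $g(k+l)$, with $\sum g(k)/k^2<\infty$, has a limiting slope [15]. So $e_k^4/k\to\lambda_4$. By (6), $e^8_k/k\to\lambda_8$, where $\lambda_8(w)=-\lambda_4(-w)$. Clearly $\lambda_8\ge\lambda_4$.

*Equality of the limits.* Suppose $\lambda_4<\lambda_8$. Replacing $w$ by $-w$ if necessary, we may assume $\lambda_4<\bar w$. Put $l=Mk$ and $K=k+l$, with $M$ a large constant. The statements below hold with probability tending to one as $k\to\infty$.

Call the vertices of the generation-$k$ grid *nodes*. Starting from that grid, repeatedly split every square that has a node as a corner, stopping at generation $K$. Touching tiles of the resulting tiling differ by at most one generation. If they lie in the same generation-$k$ square, their values of $S$ differ by at most $4B$.

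Some sequence of touching tiles joins $[0,1]^2$ to the boundary of $[-1,2]^2$ and satisfies
$$S(Q)+\lambda_8(K-|Q|)\ge\lambda_8K-o(k).$$
Otherwise the tiles violating this bound would contain a closed edge chain around $[0,1]^2$. Lemma 3 would refine it to a curve blocking all 8-arms at their threshold $\lambda_8K+o(k)$. Since $K-|Q|\le l$, the tiles of the sequence also satisfy
$$S(Q)+\lambda_4(K-|Q|)\ge\lambda_8k+\lambda_4l-o(k).\tag{7}$$

Wherever two consecutive tiles touch only at a point, insert a third tile at that point. There are two cases.

- The point is not a node. It then lies on at most one grid line, so the new tile shares a generation-$k$ square with one of the two tiles. Thus (7) persists.
- The point is a node. The new tile then has generation $K$. By Hoeffding's inequality, all $O(4^k)$ such tiles have $S\ge-Bk+\bar wl-C\sqrt{kl}$. This implies (7) for large $M$, because $\bar w>\lambda_4$.

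We now have an edge chain satisfying (7). Lemma 3 gives a 4-curve of diameter at least $1/2$ above $\lambda_4K+(\lambda_8-\lambda_4)k-o(k)$. By (3) and (4), this contradicts the definition of $\lambda_4$.

*Value of the limit.* The limit $\lambda$ is nondecreasing in each $w_i$, is symmetric in them, and commutes with adding a constant. We have also shown that $\lambda(-w)=-\lambda(w)$. Hence $\lambda=\bar w$ when $w_1+w_4=w_2+w_3$. In general, raising or lowering one of these two pairs until the sums agree gives the stated bounds.

The last assertion follows from Lemma 2 and the Borel–Cantelli lemma. ∎

For probability weights, $p_1p_4\le1/12$ and $p_2p_3\le1/9$. So $\lambda\le\log_2(4/3)$ always.

## IV. Geometrical exponents of contour loops

At level $t$, a cell is *high* if its height exceeds $t$, and *low* otherwise. The edges between high and low cells form the contours. Where four such edges meet, they may be paired by any noncrossing rule. The closed contours are the *loops*.

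Let $M_n(t)$ be the total number of contour edges. The dimension $d$ of the contour set is defined at the lattice scale, by $M_n=L^{d+o(1)}$.

Let $N_n(A,t)$ be the largest number of loops that each enclose at least $A$ cells and none of which lies inside another. Thus a stack of concentric loops counts once. The area exponent describes the decay $N_n\propto A^{-\xi/2}$.

The *ring* of a square $Q$ consists of its eight neighbors of the same generation. A *circuit around $Q$* is a closed edge chain of cells in the ring that surrounds $Q$. Four hard 4-crossings in the ring produce a circuit. We use two planar facts.

**(F1)** *If a low circuit surrounds an edge-connected set of high cells, a loop between them encloses that set. The same holds with high and low exchanged.*

Indeed, no contour crosses either set, while a path between them crosses contours an odd number of times.

**(F2)** *Call a square of generation $k+2$ active if it meets a loop enclosing at least $4^{n-k}$ cells. Then $N_n(4^{n-k},t)$ is at most $C$ times the number of active squares. Every circuit around an active square contains a high cell and a low cell of the surface.*

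To see this, put $r=2^{-k}$. The interior of such a loop has area at least $cr^2$ within distance $r$ of the loop. For either the whole interior lies within $r/2$ of the loop, or it contains a disk of radius $r/2$ touching the loop. The interiors counted by $N_n$ are disjoint, which gives the first claim. The loop has diameter at least $r$, so it leaves the ring and crosses the circuit. This gives the second.

## V. Exact results

**Theorem 2 (singular surface).** *Fix $t>0$, for example the mean height $t=1$. Then $M_n(t)=L^{f(2)+o(1)}$.*

*Let $0<\kappa<1$ and $s=-\kappa\lambda/(1-\kappa)$. If $w_4<s<w_1$, then almost surely*
$$N_n(L^{2\kappa},t)=L^{F(\kappa)+o(1)},\qquad F(\kappa)=(1-\kappa)\,f\Big(2+\frac{\kappa\lambda}{1-\kappa}\Big).\tag{8}$$
*If $s\notin[w_4,w_1]$, then almost surely there are no such loops for large $n$.*

Unless $\lambda=0$, the area distribution is curved on a log-log plot. Its initial slope gives $\xi=-F'(0)$, so
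$$\boxed{\,d=f(2),\qquad \xi=f(2)-q_0\lambda\,.}\tag{9}$$
Suppose $p_1p_4=p_2p_3$, as for the binomial weights $b^2,\ b(1-b),\ b(1-b),\ (1-b)^2$. Let $g$ be the geometric mean of the weights. Then Theorem 1 and Jensen's inequality give
$$\xi=\log_2\sum_i(p_i/g)^{q_0}>2>d .\tag{10}$$
The self-affine identity $\xi=d$ therefore fails.

For the smoothened surface, put $\psi(q)=\varphi(q)-Hq$ and
$$\boxed{\,d_0=\min_{0\le q\le1}\Big[(2-H)q+\log_2\sum_ip_i^q\Big],\qquad H_c=2+\sum_ip_i\log_2p_i\,.}\tag{11}$$
The bracket is $\psi(q)$, and $\psi'(1)=H_c-H$. Hence $d_0=2-H$ for $H\ge H_c$, while $0<d_0<2-H$ for $H<H_c$. Note that $0<H_c=\sum_ip_iw_i<w_1$.

**Theorem 3 (smoothened surface).** *Let $d=\max(1,d_0)$. Almost surely, the following hold for every $T>t_0$.*

*(a) For every $H\in(0,1)$, $\int_0^TM_n(t)\,dt=L^{d+o(1)}$. If $d_0<1$, this integral lies between $cL$ and $CL$ for large $n$.*

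*(b) If $\lambda<H<w_1$, then as $k\to\infty$, uniformly in $n\ge k+2$,*
$$2^{kd_0-o(k)}\le\int_0^TN_n(4^{n-k},t)\,dt\le2^{kd+o(k)} .$$
*Thus $\xi=d_0$ whenever $d_0\ge1$.*

*(c) The upper bounds on the exponents in (a) and (b) also hold at almost every single level $t$. If $H\le H_c$, the lower bounds hold at every level $t>t_0$.*

The condition in (b) is mild. We have $H>\lambda$ whenever $H>\log_2(4/3)$, and $H<w_1$ whenever $p_1\ge1/2$.

### A. Height estimates for the smoothened surface

Define the amplitudes
$$a(Q)=2^{(2-H)|Q|}\mu(Q),\qquad a_j(x)=2^{(2-H)j}\mu\big(B(x,8\cdot2^{-j})\big),$$
where $B(x,r)$ is a disk. Put $\Omega_k(x)=\sum_{j\le k}2^{j-k}a_j(x)$. By (1), $\sum_{|Q|=j}a(Q)^q=2^{j\psi(q)}$. Inclusion of disks gives
$$a_j(x)\le4a_{j-1}(x')\quad\text{if }|x-x'|\le8\cdot2^{-j}.\tag{12}$$
Let $Y_k$ be the convolution of $\mu$ with the capped kernel $\min(|x|^{H-2},2^{(2-H)k})$.

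**Lemma 4.** *Let $Q$ have generation $k\le n$ and center $z$. Let $x$ lie in $Q$ or its ring.*

*(i) $\sum_{j\le n}a_j(x)\le CX_n(x)$, also for $n=\infty$.*

*(ii) $|Y_k(x)-Y_k(z)|\le C\Omega_k(z)$, and $|X_n(x)-Y_k(z)|\le C\Omega_k(z)+C\sum_{j=k}^na_j(x)$.*

*(iii) If $x\in Q'\subset Q$ and $k+2\le|Q'|\le n$, then $X_n(x)\ge Y_k(z)-C\Omega_k(z)+a(Q')/4$.*

*(iv) At least half of the cells of $Q$ have height at most $Y_k(z)+C\Omega_k(z)$.*

*Proof.* The measure $\mu_n$ is obtained from $\mu$ by moving mass by at most $\sqrt2\,2^{-n}$. Part (i) follows, because
$$\sum_j2^{(2-H)j}\,\mathbf 1\{|x-y|\le10\cdot2^{-j}\}\le C|x-y|^{H-2}.$$

Write the kernel as $\sum_{j\ge0}K_j$, where $K_0+\dots+K_k$ is the kernel capped at $2^{(2-H)k}$. Then $0\le K_j\le2^{(2-H)j}$, and $K_j$ has Lipschitz constant at most $C2^{(3-H)j}$. For $j\ge1$ it vanishes outside the disk of radius $2^{1-j}$.

For $j\le k$, replacing $x$ by $z$ and $\mu_n$ by $\mu$ changes $(K_j*\mu_n)(x)$ by at most $C2^{j-k}a_j(z)$. The terms with $k<j\le n$ lie between $0$ and $a_j(x)$. Those with $j>n$ sum to at most $Ca_n(x)$, since $\int K_j\le C2^{-Hj}$ and $\mu_n$ is uniform on cells. This proves (ii).

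For (iii), the terms with $j>k$ sum to at least
$$\mu(Q')\big[(\sqrt2\,2^{-|Q'|})^{H-2}-2^{(2-H)k}\big]\ge a(Q')/4 .$$

For (iv), the average of $a_j(x)$ over the cell centers in $Q$ is at most $C2^{-H(j-k)}\Omega_k(z)$ when $k\le j\le n$. Apply (ii) and Markov's inequality. ∎

Even when the surface has a dense set of unbounded peaks, circuits can avoid them.

**Lemma 5.** *Let $H>\lambda$. Almost surely, for all large $k$, all $n\ge k$ and every generation-$k$ square $Q$ with center $z$, there is a circuit around $Q$ on which*
$$|X_n-Y_k(z)|\le2^{C\sqrt k}\,\Omega_k(z).$$

*Proof.* Put $k_0=k$, $k_{i+1}=k_i+\lceil2\sqrt{k_i}\rceil$ and $\theta=(H-\lambda)/2$. Let $\Gamma_0$ be the ring of $Q$.

Given a closed edge chain $\Gamma_i$ of generation $k_i$, glue the low crossings of Theorem 1 along its center line, using rectangles of generation $k_i+4$. This gives a closed edge chain $\Gamma_{i+1}\subset\Gamma_i$ of generation $k_{i+1}$ around $Q$. It lies at distance at least $2^{-k_i}/4$ from the complement of $\Gamma_i$. On it, $S_{k_{i+1}}-S_{k_i}\le(\lambda+\theta)(k_{i+1}-k_i)$.

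By induction, the squares of $\Gamma_i$ have amplitude at most $2^{-\theta(k_i-k)}a_k(z)$. Let $x'\in\Gamma_{i+1}$ and $k_i+5\le j<k_{i+1}+5$. The disk defining $a_j(x')$ lies in $\Gamma_i$, so
$$a_j(x')\le C\,2^{4\sqrt{k_i}-\theta(k_i-k)}a_k(z).$$
For $k-1\le j<k+5$, (12) gives $a_j(x')\le C\Omega_k(z)$. Since $\sqrt{k_i}\le\sqrt k+\sqrt{k_i-k}$, all these bounds sum to at most $2^{C\sqrt k}\Omega_k(z)$.

Choose $i$ with $k_i\ge n$, and take the cells that contain the squares of $\Gamma_{i+1}$. Then (12) and Lemma 4(ii) give the claim. ∎

The next lemma supplies the squares used in the lower bounds.

**Lemma 6.** *Fix $T>t_0$, $\eta>0$ and an integer $D\ge1$. There is $T'<T$ such that, for every large $k$, we can find a family $\mathcal Q$ of generation-$k$ squares and a number $a\le2^{-ck}$ with these properties.*

- *The squares are at least $2^{D-k}$ apart, and their rings are disjoint and lie in the unit square.*
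- *Each square, with center $z$, satisfies $a\le a(Q)\le2a$, $\ \Omega_k(z)\le Ca$ and $Y_k(z)\le T'$.*
- *$a\cdot\#\mathcal Q\ge2^{(d_0-\eta)k}$.*
- *If $H\le H_c$, then also $a\ge2^{-\eta k}$.*

*Proof.* If $H>H_c$, take $q=1$. Otherwise take $q$ slightly below the minimizer in (11), where $\psi'$ vanishes. In both cases $-1<\psi'(q)<0$, and $\psi(q)+(1-q)\psi'(q)$ is as close to $d_0$ as we wish.

Choose $x_0$ in the unit square with $X_\infty(x_0)<T$. By Lemma 4(i), $a_j(x_0)\to0$, and hence $\Omega_j(x_0)\to0$. Start from a square $Q_0\ni x_0$ of large generation $k_0$, and repeat the following block.

1. Descend five generations, to a specified square touching the center of the current one.
2. Descend $M$ more generations in each of the ways counted in (2).

Finish with between $D+5$ and $D+M+10$ steps toward the center, arriving at generation $k$. This gives the separation.

Each block multiplies the amplitude by $2^{M\psi'(q)+O(1)}$, with $O(1)$ independent of $M$. For large $M$, this factor lies between $2^{-M-4}$ and $1/2$. The final amplitudes are $2^{k[\psi'(q)+O(1/M)]}$. The number of squares is $2^{k[\psi(q)-q\psi'(q)+O(M^{-1}\log M)]}$. Keep the most populous class $a\le a(Q)\le2a$, losing a factor $O(k)$. This proves the last two properties.

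From the end of one centering step to the end of the next, the disk defining $a_j(z)$ lies inside the square at which the earlier block began. So $a_j(z)$ is at most $C_{M,D}$ times the amplitude of that square.

From block to block these amplitudes decrease geometrically, while their products with $2^j$ increase geometrically. The second fact gives $\Omega_k(z)\le Ca$ for large $k$. The first, with (12) and Lemma 4(ii), gives
$$Y_k(z)\le Y_{k_0}(z)+\sum_{k_0<j\le k}a_j(z)\le X_\infty(x_0)+o(1)\qquad(k_0\to\infty).$$
Fix $k_0$ large enough that the right side is below $T$. ∎

### B. Fractal dimension

**Singular surface.** By (1), there are at most $t^{-q_0}L^{f(2)}$ high cells. This bounds $M_n/4$.

Conversely, let $j=\lfloor(1-\delta)n\rfloor$. By (2), there are $2^{jf(2)-O(\log n)}$ squares of generation $j$ with $S=O(1)$. Since $w_4<0<w_1$, each contains a high cell and a low cell when $n$ is large. Letting $\delta\to0$ proves the first claim of Theorem 2.

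**Smoothened surface: upper bound.** Call the center $z$ of a generation-$k$ square *admissible* if $a_j(z)\le CT$ for all $j\le k$. By Lemma 4(i) and (12), this holds whenever the square or its ring contains a cell of height at most $T$.

Let $q$ be the minimizer in (11). For admissible $z$,
$$a_j(z)\le Ca_j(z)^q\le C\sum_Ra(R)^q,$$
where $R$ runs over the $O(1)$ generation-$j$ squares near $z$. Each $R$ is used by at most $C4^{k-j}$ centers. Therefore
$$\sum_{z\ \rm admissible}\Omega_k(z)\le C\sum_{j\le k}2^{k-j+jd_0}.\tag{13}$$
The right side is at most $Ck\,2^{kd}$, and at most $C2^k$ if $d_0<1$.

Take $k=n$. For a contour edge at level $t<T$, the center $z$ of the low cell is admissible. Lemma 4(ii) gives $|t-Y_n(z)|\le C\Omega_n(z)$. Integrating over $t$ and using (13) proves the upper bounds in (a). Markov's inequality and the Borel–Cantelli lemma, applied in $t$, give the bound at almost every level.

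**Smoothened surface: lower bound.** Use Lemma 6 with $k=n-1$. By Lemma 4(ii), all cells in the squares of $\mathcal Q$ have height below $T$.

For a fixed starting square $Q_0$ and fixed parameters, $\mathcal Q$ depends only on the first $k$ generations. Condition on everything except the last permutations inside its squares. In each $Q\in\mathcal Q$, fix two adjacent cells and write their height difference as $U_Q+V_Q+R_Q$, where:

- $U_Q$ is the contribution of the mass in $Q$;
- $V_Q$ is the contribution of all other mass, with the other squares of $\mathcal Q$ made uniform, and is fixed by the conditioning;
- $R_Q$ is the remainder.

Rearranging a square at distance $r2^{-k}$ changes a height by at most $Car^{H-3}$. Since $3-H>2$, summing over the separated squares gives $|R_Q|\le Ca\,2^{-(3-H)D}$.

Exchanging $p_1$ and $p_4$ between the two cells changes $U_Q$ by at least $2ca$, with $c$ depending only on $p$ and $H$. This is because the kernel has a larger average over a cell than over its neighbor, as seen from the cell's center. Hence the events $|U_Q+V_Q|\ge ca$ are conditionally independent, each with probability at least $1/24$.

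Choose $D$ so that $|R_Q|\le ca/2$. As $\#\mathcal Q$ is exponentially large, Chernoff's bound shows that almost surely at least $\#\mathcal Q/48$ of these events occur, for all large $n$. This holds simultaneously for all $Q_0$ and a countable dense set of parameters. Each such pair of cells gives a contour edge for an interval of levels of length at least $ca/2$. Thus
$$\int_0^TM_n\,dt\ge c\,a\,\#\mathcal Q\ge c\,2^{(d_0-\eta)k}.$$

It remains to treat single levels when $H\le H_c$, which includes the case $d_0\le1$. For $H<w_1$ and $Q\in\mathcal Q$, follow the weight $p_1$ for
$$m=\lceil2\eta k/(w_1-H)\rceil$$
generations. This leads to a *peak* $Q'\subset Q$ with
$$a(Q')\ge2^{2\eta k}a .\tag{14}$$

Let $H\le H_c$ and $t>t_0$, and use Lemma 6 with $T=t$. Then $a(Q')\ge2^{\eta k}$. For large $k$ and all $n\ge k+m$, Lemma 4 shows that $Q'$ is high and that at least half of $Q$ is low.

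Taking $k+m=n-O(1)$ gives $M_n(t)\ge\#\mathcal Q$, so the exponent is at least $d_0$. Keeping one $Q$ fixed as $n\to\infty$ gives high and low regions of area bounded below. The isoperimetric inequality on the grid then gives $M_n(t)\ge cL$, uniformly for $t$ in compact subsets of $(t_0,\infty)$. This completes (a) and the corresponding part of (c).

### C. Cumulative distribution of areas

**Singular surface: upper bound.** Let $l=\lfloor\kappa n\rfloor$ and $j=n-l$. By Theorem 1, each active square of generation $j+2$ is surrounded by two circuits. On one, $S_n-S_{j+2}\le(\lambda+\varepsilon)(l-2)$. On the other, $S_n-S_{j+2}\ge(\lambda-\varepsilon)(l-2)$.

By (F2), the first circuit contains a high cell and the second a low cell. So the ring contains squares $R$ and $R'$ of the surface with
$$S(R)\ge-(\lambda+\varepsilon)l-C,\qquad S(R')\le-(\lambda-\varepsilon)l+C .$$
If $s\notin[w_4,w_1]$, one of these is impossible for small $\varepsilon$ and large $n$.

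Otherwise apply (1), to $R$ when $q\ge0$ and to $R'$ when $q\le0$. This gives
$$N_n(L^{2\kappa},t)\le C_q\,2^{j\varphi(q)+q\lambda l+|q|\varepsilon l}.$$
Let $\varepsilon\to0$ and minimize over $q$ to obtain the upper bound in (8).

**Singular surface: lower bound.** Suppose first that $\lambda<w_1$. Let $l=\lceil\kappa n\rceil$, $m=\lfloor\delta n\rfloor$ and $5\varepsilon=(w_1-\lambda)\delta$. Consider the squares $Q$ of generation $n-l-m$ with
$$S(Q)=-\lambda(l+m)-3\varepsilon n+O(1).$$
By (2), their number is $L^{F(\kappa)+O(\delta)+o(1)}$.

Choose a grandchild of $Q$ touching its center, so that the ring of the grandchild lies in $Q$. By Theorem 1, it is surrounded by a circuit with $S_n\le-2\varepsilon n+O(1)$. This circuit is low.

From the grandchild, follow $p_1$ down to generation $n-l-2$, and again choose a central grandchild. Theorem 1 surrounds it by a circuit with
$$S_n\ge(w_1-\lambda)m-4\varepsilon n-O(1)=\varepsilon n-O(1).$$
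This circuit is high. By (F1), $Q$ contains a loop enclosing at least $4^l$ cells. Different squares $Q$ give loops with disjoint interiors. Now let $\delta\to0$.

If $\lambda=w_1$, then $\lambda>w_4$. Exchange high and low, and follow $p_4$ instead. This completes the proof of Theorem 2. ∎

**Smoothened surface: upper bound.** Let $t<T$. By (F2), the center $z$ of an active square is admissible. By (F2) and Lemma 5,
$$|t-Y_{k+2}(z)|\le2^{C\sqrt k}\,\Omega_{k+2}(z).$$
Neither condition involves $n$. Hence (13) gives
$$\int_0^T\sup_{n\ge k+2}N_n(4^{n-k},t)\,dt\le2^{kd+o(k)}.$$
The bound at almost every level follows as before.

**Smoothened surface: lower bound.** Take $Q\in\mathcal Q$, its peak $Q'$, and any $n\ge k+m$. By Lemmas 5 and 6, some circuit around $Q$ has all its heights at most
$$t_Q=Y_k(z)+2^{C\sqrt k}a .$$
For large $k$ we have $t_Q+a<T$. By (14) and Lemma 4(iii), all heights in $Q'$ exceed $t_Q+a$.

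For every $t\in(t_Q,t_Q+a)$, (F1) gives a loop enclosing $Q'$ inside that circuit. These loops have disjoint interiors for different $Q$. Therefore
$$\int_0^TN_n(4^{n-k-m},t)\,dt\ge a\,\#\mathcal Q\ge2^{(d_0-\eta)k}.$$
Since $m=O(\eta k)$ and $\eta$ is arbitrary, this proves (b).

If $H\le H_c$, use Lemma 6 with $T=t$. The peak heights tend to infinity, so every $Q\in\mathcal Q$ gives a loop at level $t$ itself. This completes the proof of Theorem 3. ∎

### D. Dimension of a single loop

A loop of macroscopic size has $L^{D_f}$ edges by the definition of $D_f$. It is part of the contour set, so $D_f\le d$. Taking $q=1/2$ in (11) gives
$$d_0\le1-\frac H2+\log_2\sum_i\sqrt{p_i}.$$

**Corollary.** *If $\sum_i\sqrt{p_i}<\sqrt2$, then $D_f\le d<(3-H)/2$ for every $H\in(0,1)$ and almost every level.*

An example is $p=(0.94,0.02,0.02,0.02)$. The hypothesis forces $p_1>1/2$, $\sqrt{p_1p_4}<1/6$ and $\sqrt{p_2p_3}<1/8$. Thus $\lambda<0$ and $w_1>1$, and macroscopic loops exist by Theorem 3(b).

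### E. Comparison with the measured exponents

The numbers below are evaluations of the formulas above. No simulation was performed.

The weight sets labeled $H_4$ and $H_9$ in [3] have $H_c\approx0.46$ and $H_c\approx0.21$. At the value $H^*=0.7$ illustrated there, Theorem 3 confirms $d=2-H^*$.

The set $H_1$ has $H_c\approx0.97$. At $H^*=0.7$ we get $d\approx1.28$ instead of $1.3$, a difference that is hard to resolve numerically. At $H^*=0.3$ we get $d<1.57$ instead of $1.7$.

As $H^*\to0$, $d_0$ tends to $f(2)$ rather than to $2$. The smoothened and singular dimensions therefore join continuously, which resolves the mismatch noted in [3].

For the singular surface with the set $H_9$, Eq. (9) and Theorem 1 give $2.03<\xi<2.08$, whereas the fit in [3] is $1.80$. Our formula is a limit of many generations, and those simulations had at most twelve. We have not shown that this accounts for the difference.

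## VI. Conclusion

The table collects the results. Smoothened entries refer to averages over the levels in $(0,T)$. For $H^*\le H_c$ they also hold at almost every single level above $t_0$. Their area exponents assume $\lambda<H^*<\log_2(4p_1)$.

| Surface | $d$ | $\xi$ |
|---|---|---|
| Singular | $f(2)$ | $f(2)-q_0\lambda$ |
| Singular, $p_1p_4=p_2p_3$ | $f(2)$ | $\log_2\sum_i(p_i/g)^{q_0}>2$ |
| Smoothened, $H^*\ge H_c$ | $2-H^*$ | $2-H^*$ |
| Smoothened, $H^*<H_c$, $d_0\ge1$ | $d_0<2-H^*$ | $d_0$ |
| Smoothened, $d_0<1$ | $1$ (finite length) | between $d_0$ and $1$ |

The singular exponents are fixed by the singularity spectrum and one percolation exponent. On the smoothened surface, $H^*$ alone determines $d$ and $\xi$ only above $H_c$. Below $H_c$, the squares carrying most of the mass have diverging heights and leave every fixed level. The contours then depend on the weights.

Several questions remain open. We have bounded $D_f$ but have not computed it, the loop correlation exponent or the perimeter distribution. The hyperscaling relations tested in [3] are therefore neither proved nor refuted here. Our area count treats concentric loops as one, so for the count with multiplicity only the lower bounds are established. For general weights, $\lambda$ is known only within the bounds of Theorem 1.
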